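\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}

\begin{document}

\title{Short proofs for straggler-optimal coded sparse matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slow workers delay distributed matrix multiplication, and the dense codes that protect against them are poorly suited to sparse inputs. The sparsely coded straggler (SCS) optimal scheme of Das and Ramamoorthy leaves part of each worker's data uncoded and makes use of unfinished work. Their main result is that this scheme has the optimal recovery threshold $k_Ak_B$, and that it can decode from any $\Delta+(k_B-1)\ell_c$ block products, where $\Delta$ counts the unknown blocks and $\ell_c$ counts the coded tasks of a worker. We give short, self-contained proofs of both statements for all parameters. For the first, we deal the surviving workers in turn into $k_B$ groups, after which the decoding matrix specializes to a permutation matrix. For the second, we observe that decoding is possible once $k_B$ workers have each sent a redundant product. We also show that the second bound is exact.
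\end{abstract}

\section{Introduction}
\label{sec:intro}

A large product $\bfA^T\bfB$ is usually computed by dividing it among many workers, and then a few slow workers, the stragglers, can hold up the entire job. Coded computation removes the need to wait for them by adding redundant tasks \cite{lee}. If each worker stores a $1/k_A$ fraction of $\bfA$ and a $1/k_B$ fraction of $\bfB$, polynomial codes recover the product from any $k_Ak_B$ workers, which is the best possible \cite{yu}. These codes, however, turn sparse inputs into dense ones, and they discard whatever a straggler has managed to compute.

Das and Ramamoorthy \cite{dr} addressed both drawbacks. Their SCS optimal scheme starts each worker on uncoded pieces of $\bfA$ and postpones the dense combinations to the end. It retains the threshold $k_Ak_B$, and it can also decode from slightly more than the minimum number of block products, however these are spread over the workers. These two guarantees \cite[Theorems 9 and 10]{dr} form the main result of that paper. In this work we prove them again, for the same scheme and under the same hypotheses, by simpler arguments.

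Section \ref{sec:background} sets up the problem and relates our arguments to earlier ones. Section \ref{sec:prel} records the notation and two elementary facts. The scheme and the two proofs are in Section \ref{sec:scs}, and Section \ref{sec:conclusion} concludes.

\section{Background and Related Work}
\label{sec:background}

A master node splits real matrices $\bfA$ and $\bfB$ into block-columns $\bfA_0,\dots,\bfA_{\Delta_A-1}$ and $\bfB_0,\dots,\bfB_{k_B-1}$. It wants the $\Delta=\Delta_Ak_B$ unknowns $\bfA_m^T\bfB_j$. Each of the workers $W_0,\dots,W_{n-1}$ has an ordered list of $\ell$ tasks, and a task is to multiply a linear combination of the $\bfA_m$ by a linear combination of the $\bfB_j$. Such a product is a linear equation in the unknowns,
\[
\Big(\sum_m u_m\bfA_m\Big)^T\Big(\sum_j v_j\bfB_j\Big)=\sum_{m,j}u_mv_j\,\bfA_m^T\bfB_j ,
\]
and we identify it with its coefficient vector $u\otimes v\in\bbR^{\Delta}$. Workers follow their lists in order and report each product as it is finished.

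\begin{definition}
A \emph{state} is a tuple $(w_0,\dots,w_{n-1})$ with $0\le w_i\le\ell$, meaning that the master has received the first $w_i$ products of $W_i$. It is \emph{decodable} if the received vectors span $\bbR^\Delta$. The \emph{recovery threshold} $\tau$ is the least integer such that every state with at least $\tau$ finished workers is decodable. The number $Q$ is the least integer such that every state with $\sum_i w_i\ge Q$ is decodable.
\end{definition}

\subsection{Related Work}

The original proof of the threshold \cite[Theorem 9]{dr} supposes a linear dependence among the received vectors and separates it into one system for each block-column of $\bfA$. A graph connectivity argument \cite[Appendix F]{dr} bounds the number of these systems that impose a constraint. A rank computation for Khatri-Rao products \cite[Appendix E]{dr} then shows that together they are overdetermined. The original proof for $Q$ \cite[Theorem 10]{dr} constructs a block diagonal instance of the decoding matrix. It assigns coded tasks to one block-column after another, keeping track of the deficiency of each block-column and of the tasks still available.

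We know of no later proof written for the SCS scheme itself. The closest later work is the class-based scheme \cite{unified}, which attains the same threshold with sparser combinations. Its $Q$ can be larger: it is $23$ rather than $21$ for the parameters of Example \ref{ex:five}. We do not use its results, but Remark \ref{rem:class} shows that our threshold proof covers its encoding of $\bfA$. The low-weight codes of \cite{lowweight,edge} are different constructions, with one task per worker in the homogeneous case.

Our tools are standard. Specializing a random decoding matrix to a permutation matrix is how Subramaniam, Heidarzadeh and Narayanan \cite{rkrp} treat fully random Khatri-Rao product codes. The same is done with Hall's theorem in \cite{edge}, and specialization also underlies \cite[Theorem 10]{dr}. Coloring arcs of a circle in rotation is familiar from the theory of proper circular-arc graphs \cite{obb}. Asking whether each arriving vector enlarges the span is the usual way to analyze random linear network coding \cite{chou}. What is new here, to our knowledge, is the application of the last two ideas to the SCS scheme.

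\subsection{Summary of Contributions}

\begin{itemize}
\item We prove $\tau=k_Ak_B$ by exhibiting, for each set of survivors, zero-one coefficients under which every unknown is received exactly once. This replaces the analysis of linear dependences and both supporting appendices of \cite{dr}, and it needs no matching theorem.
\item We prove $Q\le\Delta+(k_B-1)\ell_c$ by counting redundant products. No instance of the decoding matrix has to be constructed.
\item The argument in \cite{dr} shows that this many products suffice. We add a state showing that one fewer may not.
\end{itemize}

\section{Preliminaries}
\label{sec:prel}

Let $k_A,k_B$ be positive integers, let $k=k_Ak_B$, and let $n\ge k$. Put
\[
\Delta_A=\mathrm{LCM}(n,k_A),\qquad p=\frac{\Delta_A}{n},\qquad
\ell=\frac{\Delta_A}{k_A},\qquad \ell_u=pk_B,\qquad \ell_c=\ell-\ell_u .
\]
Then $k\ell=n\ell_u=\Delta$, and in particular $\ell_c\ge0$. We write $e_0,\dots,e_{\Delta_A-1}$ and $f_0,\dots,f_{k_B-1}$ for the standard bases of $\bbR^{\Delta_A}$ and $\bbR^{k_B}$. For $0\le i<n$, define
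\[
T_i=\{ip,\ ip+1,\ \dots,\ ip+\ell_u-1\}\pmod{\Delta_A},
\qquad U_i=\mathrm{span}\{e_m: m\notin T_i\}.
\]

\begin{lemma}
\label{lem:cyclic}
Every index $m$ belongs to exactly $k_B$ of the sets $T_i$. If $k_B\le i'-i\le n-k_B$, then $T_i$ and $T_{i'}$ are disjoint.
\end{lemma}

\begin{proof}
We have $m\in T_i$ exactly when $\lfloor m/p\rfloor$ lies in the window $\{i,\dots,i+k_B-1\}$ modulo $n$. Each residue lies in $k_B$ windows. The windows starting at $i$ and $i'$ do not meet when $i+k_B\le i'$ and $i'+k_B\le i+n$.
\end{proof}

As in \cite{dr}, random coefficients are drawn independently from a continuous distribution.

\begin{lemma}
\label{lem:poly}
A nonzero polynomial in random coefficients is nonzero with probability $1$. In particular, a vector of random coefficients avoids any fixed proper subspace with probability $1$.
\end{lemma}

\begin{proof}
Regard it as a polynomial in the last variable. By induction on the number of variables, one of its coefficients is nonzero with probability $1$. It then has finitely many roots, and the last variable avoids them with probability $1$. For the second claim, take a nonzero linear form that vanishes on the subspace.
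\end{proof}

There are finitely many states. It is therefore enough to prove decodability with probability $1$ for one state at a time.

\section{Sparsely Coded Straggler (SCS) Optimal Matrix Computations}
\label{sec:scs}

Algorithm \ref{alg:scs} restates the scheme of \cite[Algorithm 6]{dr}. We call a task \emph{uncoded} or \emph{coded} according to its factor from $\bfA$.

\begin{algorithm}[h]
\caption{The SCS optimal scheme of Das and Ramamoorthy}
\label{alg:scs}
\For{$i\gets0$ \KwTo $n-1$}{
Draw $v_i\in\bbR^{k_B}$ and $u_{i,0},\dots,u_{i,\ell_c-1}\in U_i$ with random coefficients\;
Give $W_i$ the $\ell_u$ uncoded tasks $e_m\otimes v_i$, for $m=ip,\dots,ip+\ell_u-1$ (mod $\Delta_A$) in this order\;
After these, give $W_i$ the $\ell_c$ coded tasks $u_{i,0}\otimes v_i,\dots,u_{i,\ell_c-1}\otimes v_i$\;
}
\end{algorithm}

\subsection{Recovery Threshold}

\begin{theorem}[{\cite[Theorem 9]{dr}}]
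\label{thm:tau}
With probability $1$, Algorithm \ref{alg:scs} has $\tau=k_Ak_B$. Thus it tolerates any $n-k_Ak_B$ stragglers.
\end{theorem}

\begin{proof}
Fewer than $k$ workers supply fewer than $\Delta$ vectors, so $\tau\ge k$. Now fix $k$ workers $i_0<\dots<i_{k-1}$. Their vectors form a $\Delta\times\Delta$ matrix whose determinant is a polynomial in the random coefficients. By Lemma \ref{lem:poly}, it suffices to find one choice of coefficients that makes this matrix nonsingular.

Deal the workers in turn into $k_B$ groups of size $k_A$:
\[
\calG_j=\{i_r: r\equiv j \ (\mathrm{mod}\ k_B)\},\qquad 0\le j<k_B .
\]
Since $k_B$ divides $k$, two members of a group are separated by at least $k_B-1$ other chosen workers in both directions around the cycle $0,\dots,n-1$. By Lemma \ref{lem:cyclic}, the sets $T_i$ with $i\in\calG_j$ are therefore pairwise disjoint.

These sets leave exactly $\Delta_A-k_A\ell_u=k_A\ell_c$ indices uncovered, and the group has exactly $k_A\ell_c$ vectors $u_{i,t}$. Set these vectors equal to the $e_m$ with $m$ uncovered, using each once. This is allowed because an uncovered index lies outside $T_i$ for every $i\in\calG_j$. Finally, set $v_i=f_j$ for all $i\in\calG_j$.

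The group $\calG_j$ now supplies $e_m\otimes f_j$ exactly once for every $m$. Hence the matrix is a permutation matrix.
\end{proof}

\subsection{Partial Computations}

\begin{theorem}[{\cite[Theorem 10]{dr}}]
\label{thm:Q}
With probability $1$, Algorithm \ref{alg:scs} has $Q=\Delta+(k_B-1)\ell_c$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:poly}, with probability $1$ any $k_B$ of the $v_i$ form a basis of $\bbR^{k_B}$. Condition on such $v_i$, and fix a state with at least $\Delta+(k_B-1)\ell_c$ products. List the received vectors in a fixed order with the uncoded ones first. Call a vector \emph{redundant} if it lies in the span of its predecessors.

No uncoded vector is redundant. Indeed, each $e_m$ is paired with at most $k_B$ of the $v_i$ by Lemma \ref{lem:cyclic}, and different values of $m$ use disjoint coordinates.

Consider a coded vector $u\otimes v_i$, and let $L$ be the span of its predecessors. The subspace $\{x\in U_i: x\otimes v_i\in L\}$ is independent of $u$, so if it is proper in $U_i$, then $u$ avoids it with probability $1$. Thus, with probability $1$, the vector can be redundant only if $U_i\otimes v_i\subseteq L$. Also, $W_i$ has finished its uncoded tasks, so $e_m\otimes v_i\in L$ for all $m\in T_i$. Together these give
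\begin{equation}
\label{eq:key}
W_i\text{ has a redundant vector}\quad\Longrightarrow\quad
\bbR^{\Delta_A}\otimes v_i\text{ lies in the received span.}
\end{equation}
If $k_B$ workers have redundant vectors, then their $v_i$ form a basis, and by \eqref{eq:key} the received span is $\bbR^\Delta$. Otherwise at most $(k_B-1)\ell_c$ vectors are redundant, and the rank is at least $\Delta$. In both cases the state is decodable.

To see that the bound is exact, let $m=\ell_u-1$ be the last index of $T_0$. Let the other $k_B-1$ workers with $m\in T_i$ finish all their tasks. Let $W_0$ stop after $\ell_u-1$ tasks, and every remaining worker after $\ell_u$ tasks. This state has $\Delta+(k_B-1)\ell_c-1$ products. Choose $z\ne0$ orthogonal to the $v_i$ of the $k_B-1$ finished workers. Then $e_m\otimes z$ is orthogonal to every received vector, so the state is not decodable.
\end{proof}

Writing $s=n-k_Ak_B$, we have $\ell_c=\Delta/k-\Delta/n$, and we obtain the ratio stated in \cite{dr}:
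\[
\frac{Q}{\Delta}=1+\frac{(k_B-1)s}{n\,k_Ak_B}.
\]

\begin{example}
\label{ex:five}
Take $n=5$ and $k_A=k_B=2$, the parameters of \cite[Fig.~12]{dr}. Then $\Delta_A=10$, $\ell_u=4$ and $\ell_c=1$. If $W_2$ fails, the groups are $\{W_0,W_3\}$ and $\{W_1,W_4\}$, and the proof of Theorem \ref{thm:tau} makes the following choice.
\begin{center}
\begin{tabular}{cccc}
\hline
Worker & $T_i$ & Coded factor becomes & Factor from $\bfB$ becomes\\
\hline
$W_0$ & $0,1,2,3$ & $\bfA_4$ & $\bfB_0$\\
$W_3$ & $6,7,8,9$ & $\bfA_5$ & $\bfB_0$\\
\hline
$W_1$ & $2,3,4,5$ & $\bfA_6$ & $\bfB_1$\\
$W_4$ & $8,9,0,1$ & $\bfA_7$ & $\bfB_1$\\
\hline
\end{tabular}
\end{center}
Each of the $20$ unknowns appears once. Theorem \ref{thm:Q} gives $Q=21$. The state $(3,5,4,4,4)$ has $20$ products and fails, because it involves $\bfA_3$ only through the single combination of $\bfB_0$ and $\bfB_1$ held by $W_1$.
\end{example}

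\begin{remark}
The matrix-vector scheme \cite[Algorithm 5]{dr} is the case $k_B=1$, in which the $v_i$ are nonzero scalars. It therefore has $\tau=k_A$ and $Q=\Delta$. Also, \cite[Fig.~12]{dr} draws the coded factors as combinations of all block-columns of $\bfA$. Both proofs apply to that variant without change, on taking $U_i=\bbR^{\Delta_A}$.
\end{remark}

\begin{remark}
\label{rem:class}
Theorem \ref{thm:tau} remains true if, following \cite{unified}, a coded task in position $t$ of $W_i$ (counting from $0$) combines only the $k_A$ block-columns $\bfA_m$ with $m\equiv ip+t \pmod{\ell}$. The uncoded tasks obey the same congruence, so each worker has one task for each residue modulo $\ell$. A group thus has $k_A$ tasks and $k_A$ indices for each residue, and its uncoded tasks use distinct indices. The uncovered indices can therefore be handed out within their own residue classes, and the rest of the proof is the same. This does not cover the sparser encoding of $\bfB$ that is also allowed in \cite{unified}.
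\end{remark}

\section{Conclusions and Future Work}
\label{sec:conclusion}

Each guarantee of the SCS scheme comes from one observation. The threshold holds because any $k_Ak_B$ workers split into $k_B$ equal groups, none of which holds an uncoded block-column twice. The value of $Q$ holds because, until decoding is possible, at most $k_B-1$ workers can have sent a redundant product.

The coefficients chosen in the proof of Theorem \ref{thm:tau} depend on the surviving workers and serve only to show that a determinant is not identically zero. It would be useful to have one explicit choice that is well conditioned for every set of survivors. Our arguments do not address that question.

\end{document}
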